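\documentclass{amsart}

\usepackage{a4wide,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\def\eps{\varepsilon}
\def\a{\alpha}
\newcommand{\ol}{\overline}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the Liouville property]{A short proof of the Liouville property\\ for Hamilton-Jacobi-Bellman operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bardi and Cesaroni proved a Liouville theorem for viscosity subsolutions of degenerate Hamilton-Jacobi-Bellman equations that admit a Lyapunov function. We prove it in one paragraph, from the definition of viscosity solution and the hypotheses alone. The proof needs neither concavity nor continuity of the operator, so it also covers Isaacs equations. For smooth Lyapunov functions we show that the comparison principle can be removed from the hypotheses. As an application, we construct the critical value of the operator by a single passage to the limit.
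\end{abstract}
\subjclass[2020]{35B53, 35B50, 35J60, 35J70, 49L25}
\keywords{Liouville property, Lyapunov function, Khas'minskii test, viscosity solutions, ergodic Hamilton-Jacobi-Bellman equations.}
\maketitle

\section{Introduction}

This note concerns the one-sided Liouville property of a degenerate elliptic equation
\begin{equation}\label{F0}
F(x,u,Du,D^2u)=0 \qquad\text{in } \R^N .
\end{equation}
The main result of Bardi and Cesaroni \cite[Theorem 2.1]{BC} deals with Hamilton-Jacobi-Bellman (HJB) operators that obey the comparison principle and the strong maximum principle. It assumes a Lyapunov function, that is, a supersolution $w$ outside a ball which tends to $+\infty$ at infinity. The conclusion is that nonnegative subsolutions $u$ growing more slowly than $w$ are constant. The criterion originates in the work of Khas'minskii \cite{K} on diffusions, see also \cite{Gr}. It was used for Ornstein-Uhlenbeck operators in \cite{BCM}, and the nonlinear version is applied in \cite{BG1, BG2, CG} to subelliptic equations and to superlinear gradient terms.

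The proof in \cite{BC} has four steps. The main one shows that $u-\eta w$ is a subsolution outside a ball for each $\eta>0$. This is delicate, because both functions are only semicontinuous. It is done by contradiction, with two nested test functions and an auxiliary comparison on a small ball, and it relies on the continuity and the concavity of $F$. Bardi and Goffi \cite[Section 3.1]{BG1} give the same argument for a wider class of operators. We know of no other proof at this level of generality.

Here that step disappears, because we never subtract one viscosity solution from another. If $m\geq0$ is the maximum of $u$ on a suitable ball, then $m+\eta w$ is a supersolution outside the ball by the very definition, and it can be compared with $u$ directly. The perturbed maxima of \cite{BC} and the discussion of their sign disappear as well. No lemma and no external result is needed, and the only property of $F$ that enters is the elementary inequality \eqref{key} below.

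Comparison with a small multiple of a divergent barrier is the classical device of Phragm\'en and Lindel\"of, and we claim no novelty for it. It is found in the proof of the Liouville theorem by Hadamard's three circles \cite{PW}, and in the extension of that proof to Pucci operators by Cutr\`i and Leoni \cite{CL}. The closest earlier uses are the nonlinear Khas'minskii tests of Mari and Valtorta \cite{MV} and of Mari and Pessoa \cite{MP}, which concern subsolutions bounded from above on manifolds. Our point is that this device alone yields the theorem of \cite{BC} in full.

Two consequences follow. The theorem holds for every positively homogeneous operator that is nondecreasing in $u$, so the concave, convex and Isaacs cases become one statement. Moreover, when $w$ is smooth, as it is in all the examples of \cite{BC}, a truncation shows that the strong maximum principle suffices and the comparison principle need not be assumed.

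Section \ref{sect:HJB} contains the proof of the Liouville theorem and these two complements. Section \ref{sect:erg}, which is not needed for that proof, shortens the construction of the critical value in \cite[Theorem 6.1]{BC} and corrects the regularity assertion made there.

\section{Hamilton-Jacobi-Bellman operators}\label{sect:HJB}

\subsection{The Liouville theorem}
Let $A$ be a set of parameters and put
\begin{equation}\label{HJB}
L^\a u:=\tr(a(x,\a)D^2u)+b(x,\a)\cdot Du,\qquad G[u]:=\inf_{\a\in A}\{-L^\a u+c(x,\a)u\}.
\end{equation}
The matrices $a(x,\a)$ are symmetric and nonnegative, $c\geq0$, and the infimum is finite. We write $G[u]=F(x,u,Du,D^2u)$. Since $c\geq0$,
\begin{equation}\label{key}
F(x,m+\eta t,\eta p,\eta X)\geq\eta F(x,t,p,X)\qquad\text{for all } m\geq0,\ \eta>0 .
\end{equation}

Sub- and supersolutions are real valued and are understood in the viscosity sense \cite{CIL}. Thus an upper semicontinuous $u$ is a subsolution if $G[\phi](x)\leq0$ whenever a $C^2$ function $\phi$ touches $u$ from above at $x$, that is, $\phi\geq u$ near $x$ and $\phi(x)=u(x)$. Supersolutions are defined symmetrically. The hypotheses are those of \cite{BC}, except that continuity of $F$ and of the coefficients is not required.
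\begin{itemize}
\item[(H1)] \emph{Comparison Principle.} In every bounded open set $\Omega$, a subsolution that lies below a supersolution on $\partial\Omega$ lies below it in $\Omega$.
\item[(H2)] \emph{Strong Maximum Principle.} A subsolution in $\R^N$ that attains a nonnegative maximum is constant.
\item[(H3)] \emph{Lyapunov function.} For some $R_o\geq0$ there is a supersolution $w\in LSC(\R^N)$ in $\{|x|>R_o\}$ such that $w(x)\to+\infty$ as $|x|\to\infty$.
\end{itemize}

\begin{thm}[{\cite[Theorem 2.1]{BC}}]\label{main}
Suppose that {\rm(H1)}, {\rm(H2)} and {\rm(H3)} hold. Let $u\in USC(\R^N)$ be a subsolution of $G[u]=0$ in $\R^N$ with
\begin{equation}\label{growth}
\limsup_{|x|\to\infty}\frac{u(x)}{w(x)}\leq0 .
\end{equation}
If $u\geq0$, or if $c\equiv0$, then $u$ is constant.
\end{thm}

\begin{proof}
Take $R>R_o$ such that $w>0$ for $|x|\geq R$, and let $m:=\max_{|x|\leq R}u$. We may suppose $m\geq0$, since in the case $c\equiv0$ we can replace $u$ by $u-m$. For $\eta>0$ the function $m+\eta w$ is a supersolution in $\{|x|>R\}$: if $\phi$ touches it from below at $x$, then $(\phi-m)/\eta$ touches $w$ from below at $x$, and \eqref{key} gives $G[\phi](x)\geq\eta\, G[(\phi-m)/\eta](x)\geq0$. It lies above $u$ on $\{|x|=R\}$ by the choice of $m$, and on $\{|x|=\rho\}$ for all large $\rho$ by \eqref{growth}. So (H1) in the annuli $\{R<|x|<\rho\}$ gives
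\begin{equation}\label{barrier}
u\leq m+\eta w\qquad\text{for } |x|\geq R .
\end{equation}
Letting $\eta\to0$ we see that $m$ is the maximum of $u$ over $\R^N$. By (H2), $u$ is constant.
\end{proof}

\subsection{Convex and Isaacs operators}
The form \eqref{HJB} of the operator played no role in the proof, which therefore gives more.

\begin{cor}\label{general}
Let $F(x,t,p,X)$ be nondecreasing in $t$ and positively $1$-homogeneous in $(t,p,X)$, and let \eqref{F0} satisfy {\rm(H1)}.
\begin{itemize}
\item[(i)] Assume {\rm(H2)} and {\rm(H3)}. A subsolution $u$ of \eqref{F0} satisfying \eqref{growth} is constant, provided that $u\geq0$ or $F$ does not depend on $t$.
\item[(ii)] Assume that supersolutions of \eqref{F0} attaining a nonpositive minimum are constant, and that $W\in USC(\R^N)$ is a subsolution outside a ball and tends to $-\infty$ at infinity. A supersolution $v$ of \eqref{F0} with $\limsup_{|x|\to\infty}v/W\leq0$ is constant, provided that $v\leq0$ or $F$ does not depend on $t$.
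\end{itemize}
\end{cor}

\begin{proof}
Such an $F$ satisfies \eqref{key}, so the proof of Theorem \ref{main} gives (i). For (ii), apply (i) to $-v$, with the operator $-F(x,-t,-p,-X)$ and the Lyapunov function $-W$.
\end{proof}

\begin{rem}
The corollary applies to suprema, infima and inf-sups of linear operators with nonnegative zeroth order coefficient. For suprema, part (ii) is \cite[Theorem 2.2]{BC}. The $\liminf$ in the growth condition printed there should be read as a $\limsup$, as in \cite{BG1}.
\end{rem}

\subsection{Smooth Lyapunov functions}
We return to the operator \eqref{HJB}.

\begin{thm}\label{smooth}
If $w$ is of class $C^2$ in $\{|x|>R_o\}$, then Theorem \ref{main} holds without {\rm(H1)}.
\end{thm}

\begin{proof}
Hypothesis (H1) served only to prove \eqref{barrier}. With the same notation, put $V:=m+\eta w$, so that $G[V]\geq0$ pointwise for $|x|>R$. Define $z:=(u-V)^+$ for $|x|\geq R$ and $z:=0$ for $|x|<R$. This function is upper semicontinuous, vanishes for $|x|\leq R$, and has compact support by \eqref{growth}.

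Let $\phi$ touch $z$ from above at $x$. If $z(x)=0$, then $\phi$ has the local minimum $0$ at $x$, and $G[\phi](x)\leq0$ because $a\geq0$. If $z(x)>0$, then $|x|>R$ and $\phi+V$ touches $u$ from above at $x$, so
\[
G[\phi](x)\leq G[\phi+V](x)-G[V](x)\leq0 .
\]
Hence $z$ is a subsolution in $\R^N$ that attains a nonnegative maximum. By (H2) it is constant, so $z\equiv0$, which is \eqref{barrier}.
\end{proof}

\begin{rem}
The explicit criteria in Sections 2--4 of \cite{BC} use $w=|x|^2/2$ or $w=\log|x|$. By Theorem \ref{smooth} they do not depend on any comparison theorem for viscosity solutions. In particular, the nondegeneracy assumption (4.3) can be deleted from \cite[Corollary 4.1]{BC} on hypoelliptic operators, where it serves only to verify (H1).
\end{rem}

\section{The critical value}\label{sect:erg}

From now on $c\equiv0$, $a=\sigma\sigma^T$, and $B_R:=\{|x|<R\}$. We suppose that for each $R>0$ there is $K_R$ such that, for all $x,y\in\ol B_R$ and $\a\in A$,
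\begin{equation}\label{coeff}
\begin{gathered}
|\sigma(x,\a)|+|b(x,\a)|\leq K_R,\qquad a(x,\a)\geq I/K_R,\\
|\sigma(x,\a)-\sigma(y,\a)|+|b(x,\a)-b(y,\a)|\leq K_R|x-y| .
\end{gathered}
\end{equation}
Let $l(x,\a)$ be bounded and uniformly continuous in $x$, uniformly in $\a$, and let $\ell:=\sup|l|$. For $\eps\in[0,1]$ set $G_\eps[u]:=\inf_{\a\in A}\{-L^\a u-\eps\, l(x,\a)\}$, so that $G_0=G$. The ergodic equation is
\begin{equation}\label{cell}
G_1[\chi]=\kappa\qquad\text{in }\R^N ,
\end{equation}
for the pair $(\kappa,\chi)\in\R\times C(\R^N)$. The equation with a supremum reduces to this one by changing the signs of $\chi$, $\kappa$ and $l$.

\begin{thm}[{cf.\ \cite[Theorem 6.1]{BC}}]\label{erg}
Assume in addition that
\begin{equation}\label{diss}
\sup_{\a\in A}\{\tr a(x,\a)+b(x,\a)\cdot x\}\to-\infty\qquad\text{as } |x|\to\infty .
\end{equation}
Then there is exactly one $\kappa$ for which \eqref{cell} has a solution $\chi=o(|x|^2)$, and this solution is unique up to additive constants. If $a$ is bounded, the same uniqueness holds among solutions of polynomial growth.
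\end{thm}

Besides the basic theory of \cite{CIL}, we use three local facts about uniformly elliptic equations, all valid under \eqref{coeff}.
\begin{itemize}
\item[(a)] A subsolution of $G[u]=0$ in a connected open set that attains its maximum is constant \cite{BDL}. In particular, (H2) holds.
\item[(b)] For $\delta,R>0$, the equation $\delta u+G_1[u]=0$ in $B_R$ has a solution $u\in C(\ol B_R)$ vanishing on $\partial B_R$ \cite{CKLS}.
\item[(c)] For $C,R>0$, the continuous functions satisfying $|u|\leq C$ and $-C\leq G[u]\leq C$ in $B_{2R}$ are equicontinuous in $B_R$. This follows from the Krylov-Safonov estimate, see \cite{T}.
\end{itemize}
The following lemma is standard. We prove it because the solutions need not be classical.

\begin{lem}\label{diff}
If $\chi_1,\chi_2$ are continuous and $G_1[\chi_i]=\kappa_i$ in an open set, then $G[\chi_1-\chi_2]\leq\kappa_1-\kappa_2$ there.
\end{lem}

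\begin{proof}
Let $\phi$ be $C^2$ and let $\chi_1-\chi_2-\phi$ have a strict maximum over a closed ball $\ol B$ at its centre $x_o$. Let $(x_j,y_j)$ maximize $\chi_1(x)-\phi(x)-\chi_2(y)-\frac j2|x-y|^2$ over $\ol B\times\ol B$, and put $p:=j(x_j-y_j)$. By \cite[Lemma 3.1]{CIL}, $x_j,y_j\to x_o$ and $j|x_j-y_j|^2\to0$. For large $j$, \cite[Theorem 3.2]{CIL} provides symmetric matrices $X,Y$ with $X\xi\cdot\xi-Y\zeta\cdot\zeta\leq3j|\xi-\zeta|^2$ for all $\xi,\zeta$, and
\begin{gather*}
\inf_{\a\in A}\{-L^\a\phi(x_j)-\tr(a(x_j,\a)X)-b(x_j,\a)\cdot p-l(x_j,\a)\}\leq\kappa_1,\\
-\tr(a(y_j,\a)Y)-b(y_j,\a)\cdot p-l(y_j,\a)\geq\kappa_2\qquad\text{for all }\a .
\end{gather*}
Take for $\xi$ and $\zeta$ corresponding columns of $\sigma(x_j,\a)$ and $\sigma(y_j,\a)$. By \eqref{coeff} and the continuity of $l$, the second inequality remains true with $(x_j,X)$ in place of $(y_j,Y)$, up to an error $o(1)$ uniform in $\a$. The first one then gives $G[\phi](x_j)\leq\kappa_1-\kappa_2+o(1)$, and we let $j\to\infty$.
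\end{proof}

The vanishing discount method with a blow-up normalization is taken from \cite{AL, BC}, and the barriers and the uniqueness argument from \cite{BC}. We make two changes. Dirichlet problems replace the stochastic control problem, and the normalization is chosen so that one limit does the work of the two compactness arguments in \cite{BC}.

\begin{proof}[Proof of Theorem \ref{erg}]
Let $w:=|x|^2/2$. Condition \eqref{diss} says that $G[w]\to+\infty$, so (H3) holds.

{\bf Step 1. A barrier.} By (b), let $u_n$ solve $u_n/n+G_1[u_n]=0$ in $B_n$ with $u_n=0$ on $\partial B_n$. Testing with constants at interior extrema gives $|u_n|\leq n\ell$. Hence $v_n:=u_n-u_n(0)$ and $\kappa_n:=-u_n(0)/n\in[-\ell,\ell]$ satisfy
\[
v_n/n+G_1[v_n]=\kappa_n,\qquad -2\ell\leq G[v_n]\leq2\ell\qquad\text{in } B_n .
\]
For $h\in(0,1]$ choose $R_h>0$ such that $G[hw]>2\ell$ for $|x|\geq R_h$. There we also have $G[-hw]\leq-G[hw]<-2\ell$. So neither of the functions $\pm v_n-hw$ has a local maximum in $\{R_h<|x|<n\}$. Both vanish at the origin, and both are negative on $\partial B_n$ once $n\ell<hn^2/2$. Therefore, for all large $n$,
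\begin{equation}\label{bound}
|v_n|\leq\max_{\ol B_{R_h}}|v_n|+hw\qquad\text{in } B_n .
\end{equation}

{\bf Step 2. Existence.} Set $\eps_n:=(1+\max_{\ol B_{R_1}}|v_n|)^{-1}$ and $\psi_n:=\eps_nv_n$. By Step 1 with $h=1$,
\[
|\psi_n|\leq1+w,\qquad -2\ell\leq G[\psi_n]\leq2\ell,\qquad \psi_n/n+G_{\eps_n}[\psi_n]=\eps_n\kappa_n\qquad\text{in } B_n.
\]
By (c), along a subsequence $\psi_n\to\psi$ locally uniformly, $\eps_n\to\eps\in[0,1]$ and $\kappa_n\to\kappa$. By the stability of viscosity solutions,
\[
G_\eps[\psi]=\eps\kappa\quad\text{in }\R^N,\qquad \psi(0)=0,\qquad \max_{\ol B_{R_1}}|\psi|=1-\eps .
\]
Moreover \eqref{bound} gives $|\psi|\leq\max_{\ol B_{R_h}}|\psi|+hw$ for every $h$, so $\psi=o(w)$. If $\eps=0$, then $\psi$ is constant by Theorem \ref{smooth}, which contradicts the last two identities. Thus $\eps>0$, and $\chi:=\psi/\eps$ is a solution of \eqref{cell} with $\chi=o(|x|^2)$.

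{\bf Step 3. Uniqueness.} Let $(\kappa_i,\chi_i)$ be two solutions with $\chi_i=o(|x|^2)$ and $\kappa_1\leq\kappa_2$. By Lemma \ref{diff} and Theorem \ref{smooth}, $\chi_1-\chi_2$ is constant. The lemma then reads $0\leq\kappa_1-\kappa_2$, so $\kappa_1=\kappa_2$. If $a$ is bounded and $\chi_i=o(|x|^k)$ with $k\geq2$, we argue in the same way with the Lyapunov function $|x|^k/k$. Indeed, by \eqref{diss},
\[
L^\a\big(|x|^k/k\big)=|x|^{k-2}\Big(\tr a(x,\a)+b(x,\a)\cdot x+(k-2)\frac{a(x,\a)x\cdot x}{|x|^2}\Big)\leq0
\]
for all $\a$ when $|x|$ is large.
\end{proof}

\begin{rem}
Theorem 6.1 of \cite{BC} also asserts that $\chi\in C^2(\R^N)$. This is true if $l$ is locally H\"older continuous in $x$, uniformly in $\a$. In that case Safonov's theorem \cite{S} gives, in each ball $B$, a solution of $G_1[u]=\kappa$ in $C^2(B)\cap C(\ol B)$ with boundary values $\chi$. It coincides with $\chi$ by Lemma \ref{diff} and (a).

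For merely uniformly continuous $l$ the assertion is false, by a variant of a classical example (cf.\ \cite[Chapter 4]{GT}). Take $N=2$, $a=I$ and $b=-x$. Let $\chi$ be compactly supported, smooth away from the origin, and equal to $(x_1^2-x_2^2)\,g$ near the origin, where $g:=(-\log|x|)^{1/2}$ and $\chi(0)=0$. Then $\chi$ is $C^1$ but not $C^2$, while near the origin
\[
\Delta\chi=-\frac{x_1^2-x_2^2}{|x|^2}\Big(\frac2g+\frac1{4g^3}\Big)
\]
in the sense of distributions. So $l:=-\Delta\chi+x\cdot D\chi$ is continuous with compact support. By mollification and stability, $\chi$ is a viscosity solution of \eqref{cell} with $\kappa=0$. By Theorem \ref{erg} it is, up to constants, the only solution that is $o(|x|^2)$.
\end{rem}

\end{document}
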